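\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{defn}{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{GLRT-Optimal Noncoherent Lattice Decoding:\\ Short Proofs by Rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives short proofs of the results of Ryan, Collings and Clarkson on noncoherent detection of PAM and QAM under the generalized likelihood ratio test (GLRT). Their main theorem bounds the reciprocal of the optimal channel estimate. We obtain it with the same constants, for PAM and QAM at once, by comparing the constellation with one stretched copy of itself. A different stretch improves the bound for long blocks and determines its true order. We also give a direct proof that optimal detection takes polynomial time. It needs no enumeration of polygons and no perturbation, and it holds for every received vector.
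\end{abstract}

\section{Introduction}

A noncoherent receiver must detect a block of symbols without knowing the gain of the fading channel. The GLRT does so by fitting the gain and the symbols jointly in the least-squares sense \cite{WM}. The same optimization arises in limited-feedback beamforming \cite{Beam}, neural network quantization \cite{Idel} and vector compression \cite{Gao}. The number of codewords is exponential in the block length $T$, so a practical detector must confine its search to a few of them.

For PSK, Mackenthun \cite{Mack} and Sweldens \cite{Swel} found $O(T\log T)$ detectors. Motedayen-Aval and Anastasopoulos \cite{MA} gave a general approach based on partitioning the space of channel estimates. Ryan, Collings and Clarkson \cite{RCC} treated $M$-ary PAM and $M^2$-ary square QAM with unknown amplitude and phase. Their main theorem \cite[Thm.~2]{RCC} says that, for QAM, the reciprocal $\lambda$ of an optimal channel estimate and each received sample $y_t$ satisfy
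\begin{equation}\label{eq:main}
|\re(\lambda y_t)|\le M+2T-2,\qquad |\im(\lambda y_t)|\le M+2T-2 .
\end{equation}
The version for PAM is $|\re(\lambda y_t)|\le M+T-2$ \cite[Thm.~1 and Sec.~V-C]{RCC}. By searching these regions they obtain detectors of complexity $O(T\log T)$ for real channels and $O(T^3)$ for complex channels.

Later work has concentrated on algorithms. McKilliam, Ryan, Clarkson and Collings \cite{McK} lowered the QAM complexity to $O(T^2\log T)$ using repeated line searches. Papailiopoulos, Abou Elkheir and Karystinos \cite{PAK} gave polynomial-time maximum-likelihood PAM detection in Rayleigh fading.\footnote{The descriptions of \cite{McK} and \cite{PAK} are from memory, as their texts were not available for comparison. No priority is claimed for the complexity $O(T^2\log T)$ or for the idea of searching along decision boundaries.} The real line search also appears in \cite{Idel,Gao}. We know of no proof of (\ref{eq:main}) other than the original one.

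That proof first describes the optimal codeword by two conditions: it is a nearest neighbor of $\lambda\by$, and it is orthogonal to the residual. A sign analysis of the orthogonality relation gives the PAM bound, and a matrix calculation transfers the argument to QAM. The proof in this paper never examines the optimal codeword. If a sample lies too far outside the constellation, we exhibit a larger channel gain which saves more on that sample than it loses on all the others. This is a worst-case form of the classical trade-off between overload and granular distortion in quantization \cite{GN}. The same comparison replaces the bound of order $M+T$ by one of order $M+T/M$, which is best possible.

We then turn to complexity. The complex-channel detector in \cite{RCC} cuts the search region into polygons, lists their vertices, and perturbs the vertices to reach interior points. The last step uses almost-sure nondegeneracy and a separate construction of the perturbation. We replace all of this by shrinking $\lambda$ until a coordinate of $\lambda\by$ meets a decision boundary. The bound and the complexity result are proved independently, and neither proof relies on a cited result.

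\section{System Model}

\subsection{Signal Model}

Let $M\ge2$ be even, and put $K=M-1$ and $\A=\{\pm1,\pm3,\ldots,\pm K\}$. The codebook $\C$ is $\A^T$ for PAM and $(\A+i\A)^T$ for QAM. The receiver observes
\[
\by=h\bx+\mathbf{w},\qquad \bx\in\C,
\]
where $h$ is an unknown gain and $\mathbf{w}$ is white Gaussian noise. For \emph{real PAM}, $h$ and $\by$ are real. For \emph{complex PAM} and QAM they are complex.

To treat the three cases together, let $N=T$ for PAM and $N=2T$ for QAM. The \emph{coordinates} $\underline v_1,\ldots,\underline v_N$ of a vector $\bv$ are the real parts of its entries for PAM, and the real and imaginary parts for QAM. Thus the coordinates of a codeword range independently over $\A$. For real $g$ and $\bx\in\C$,
\begin{equation}\label{eq:split}
\|\bv-g\bx\|^2=\sum_{j=1}^N(\underline v_j-g\underline x_j)^2+c(\bv),
\end{equation}
where $c(\bv)=\|\im\bv\|^2$ for complex PAM and $c(\bv)=0$ otherwise.

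\subsection{Detection}

The GLRT selects a pair $(h,\bx)$ minimizing $\|\by-h\bx\|^2$. For fixed $\bx$, the unique best gain is $\bx^\dag\by/\|\bx\|^2$, and the resulting error is $\|\by\|^2-L(\bx)$, where
\[
L(\bx)=|\bx^\dag\by|^2/\|\bx\|^2 .
\]
We assume $\by\ne\mathbf0$, since otherwise there is nothing to detect. The codewords span the space, so $\max L>0$ and every minimizing pair has $h\ne0$. We call such a pair \emph{optimal}, and use the same word for its codeword and for $\lambda=1/h$. There are finitely many optimal pairs.

\section{Reduced Search Space}

In this section we bound the coordinates $u_1,\ldots,u_N$ of $\lambda\by$, where $\lambda=1/h$ is any optimal value. Let
\[
d_g(u)=\min_{a\in\A}|u-ga|
\]
be the distance from $u$ to the stretched constellation $g\A$. By (\ref{eq:split}), the least error attainable with gain $gh$ is $|h|^2\big(\sum_j d_g(u_j)^2+c(\lambda\by)\big)$. No gain does better than $h$, so
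\begin{equation}\label{eq:opt}
\sum_{j=1}^N\big(d_g(u_j)^2-d_1(u_j)^2\big)\ge0\qquad\text{for all }g>0 .
\end{equation}

\subsection{Limiting the Search Space}

The following theorem is (\ref{eq:main}) when $N=2T$, and gives both PAM bounds of \cite{RCC} when $N=T$.

\begin{theorem}\label{th:main}
For every optimal $\lambda$, each coordinate of $\lambda\by$ satisfies $|u_j|\le M+N-2$.
\end{theorem}

\begin{IEEEproof}
Suppose that, say, $|u_1|=g(K+N-1)$ with $g>1$. Stretching $\A$ to $g\A$ moves the two outermost points by $\delta=(g-1)K$, and the other points by less. We have $d_g(u_1)=(N-1)g$ and $d_1(u_1)=(N-1)g+\delta$, so the first term of (\ref{eq:opt}) equals $-2(N-1)g\delta-\delta^2$.

Each other term is at most $2g\delta$. Indeed, if $|u_j|\ge gK$ then $d_g\le d_1$ at $u_j$. Otherwise $d_g\le g$ and $d_g-d_1\le\delta$ there, so
\[
d_g^2-d_1^2\le 2d_g(d_g-d_1)\le2g\delta .
\]
The sum in (\ref{eq:opt}) is therefore at most $-\delta^2$, a contradiction.
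\end{IEEEproof}

\subsection{A Tighter Limit for Long Blocks}

The next result is not needed in the sequel. It shows what (\ref{eq:opt}) gives for the fixed stretch $g=2$.

\begin{theorem}\label{th:tight}
For every optimal $\lambda$, each coordinate of $\lambda\by$ satisfies
\[
|u_j|\le\frac32\Big(K+\frac{N-1}{K}\Big).
\]
\end{theorem}

\begin{IEEEproof}
We claim that $d_2(u)^2\le d_1(u)^2+3$ for all real $u$. This is clear if $|u|\ge2K$. Otherwise take an odd integer nearest to $u$. Its distance from $u$ is some $e\le\min\{1,d_1(u)\}$. Its modulus is less than $2K$, so it is adjacent to a point of $2\A=\{\pm2,\pm6,\ldots,\pm2K\}$. Hence $d_2(u)^2\le(e+1)^2\le d_1(u)^2+3$.

We may assume $|u_j|\ge K$. Applying the claim to the other $N-1$ terms of (\ref{eq:opt}) gives
\[
3(N-1)\ge d_1(u_j)^2-d_2(u_j)^2\ge(|u_j|-K)^2-(|u_j|-2K)^2=2K|u_j|-3K^2,
\]
which is the stated bound.
\end{IEEEproof}

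For 16-QAM this lowers the limit in (\ref{eq:main}) from $2T+2$ to $T+4$. To see that the order is correct, take $\by=(1,0,\ldots,0)$. Then $L(\bx)=|x_1|^2/\|\bx\|^2$ is maximized by $(K,1,\ldots,1)$ for PAM, and by $(1+i)(K,1,\ldots,1)$ for QAM. In both cases $\re(\lambda y_1)=K+(T-1)/K$. Thus, for all $M$ and $T$, Theorem~\ref{th:tight} is sharp to within a factor $3/2$ for PAM and a factor $3$ for QAM.

Note that the two conditions used in \cite{RCC} cannot by themselves improve on Theorem~\ref{th:main}. The point $(K,\ldots,K)\in\A^N$ is a nearest neighbor of $(K+N-1,K-1,\ldots,K-1)$, and it is orthogonal to the residual.

\section{PAM Detection for Real-Valued Fading Channels}

This section sets up a line search and applies it to real PAM. The method is the familiar one of sorting boundary crossings \cite{Mack,Swel,RCC}, with a rule for ties that covers degenerate inputs. From now on $T\ge2$, since for $T=1$ every codeword is optimal. Complexity is measured in arithmetic operations and comparisons.

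\subsection{Searching a Line}

\begin{defn}
For real $u$, let $Q(u)$ be the point of $\A$ nearest to $u$, with ties broken away from zero and $Q(0)=1$. For a vector $\bv$, let $Q(\bv)$ be the codeword with coordinates $Q(\underline v_j)$.
\end{defn}

Thus $|Q(u)|$ is the largest $a\in\A$ with $a-1\le|u|$. The following observation is standard \cite{MA,RCC}.

\begin{property}\label{pr:round}
If $\lambda$ is optimal, then $(1/\lambda,Q(\lambda\by))$ is an optimal pair.
\end{property}

\begin{IEEEproof}
By (\ref{eq:split}), $Q(\lambda\by)$ minimizes $\|\lambda\by-\bx\|=|\lambda|\,\|\by-\bx/\lambda\|$ over $\bx\in\C$.
\end{IEEEproof}

Along a line $\bp+\tau\bq$, each coordinate of $Q(\bp+\tau\bq)$ is a monotone step function of the real parameter $\tau$. It is constant if $\underline q_j=0$. Otherwise it jumps where $\underline p_j+\tau\underline q_j$ is one of the $M-1$ boundaries $0,\pm2,\ldots,\pm(M-2)$.

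\begin{lemma}\label{le:line}
Suppose the coordinates have $J$ jumps in all as $\tau$ ranges over an open interval. In $O((N+J)\log N)$ operations one can maximize $L$ over a list of $J+1$ codewords that includes $Q(\bp+\tau\bq)$ for every $\tau$ in the interval.
\end{lemma}

\begin{IEEEproof}
Merge the $N$ ordered lists of jumps. Among jumps at the same $\tau$, put first those whose coordinate already has its new value at $\tau$. Start with the codeword preceding the first jump and apply the jumps one at a time. This produces every value of $Q(\bp+\tau\bq)$, both between the jumps and at them. Each step changes one term in each of the sums $\bx^\dag\by$ and $\|\bx\|^2$, so $L$ is updated in constant time. Record the best step, and rebuild its codeword at the end.
\end{IEEEproof}

\subsection{PAM Algorithm}

Since $\C=-\C$, real PAM has a positive optimal $\lambda$. By Property~\ref{pr:round}, it suffices to apply Lemma~\ref{le:line} to $\tau\by$ for $\tau>0$. Each coordinate jumps at most $M/2-1$ times. The detector therefore examines at most $(M/2-1)T+1$ codewords in $O(MT\log T)$ operations, which recovers the result of \cite[Sec.~IV-B]{RCC}.

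\section{QAM and PAM Detection for Complex-Valued Fading Channels}

For complex channels, $\lambda$ ranges over a plane. We first show that a few explicit lines in this plane are enough, and then search them with Lemma~\ref{le:line}.

\subsection{Limiting the Search to Lines}

\begin{theorem}\label{th:lines}
For QAM or complex PAM with $M\ge4$, some optimal codeword has the form
\begin{equation}\label{eq:lines}
Q\big((b+i\tau)\,\by/y_t\big),\qquad y_t\ne0,\quad b\in\{2,4,\ldots,M-2\},\quad\tau\in\mathbb R .
\end{equation}
\end{theorem}

\begin{IEEEproof}
Take an optimal $\lambda$ of largest modulus, and let $u_j$ be the coordinates of $\lambda\by$. The codeword $\bx=Q(\lambda\by)$ is optimal by Property~\ref{pr:round}. Its coordinates are not all $\pm1$, or else $3\bx$ would be a codeword and $3\lambda$ would be optimal. Let $s\ge0$ be the least number such that
\[
s|u_j|\ge|Q(u_j)|-1\qquad\text{for all }j .
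\]
Then $0<s\le1$ and $Q(s\lambda\by)=\bx$. By minimality, $s|u_j|=b$ for some $j$ and some $b\in\{2,4,\ldots,M-2\}$.

Multiplying $\lambda$ by $-1$, or by $\pm i$ for QAM, preserves optimality and only permutes the numbers $|u_j|$, so it leaves $s$ unchanged. We may therefore suppose that $\lambda$ was chosen so that this $u_j$ is a positive real part, $u_j=\re(\lambda y_t)>0$. Then $s\lambda=(b+i\tau)/y_t$ for a real $\tau$, as required.
\end{IEEEproof}

For $M=2$, as in PSK detection \cite{Mack,Swel}, a single line suffices: take $b=2$ and any one $t$ with $y_t\ne0$. Here $Q(s\lambda\by)$ does not depend on $s>0$, so after a change of sign we only need $\re(\lambda y_t)\ne0$ for an optimal $\lambda$. If this coordinate were zero, both signs of $\re x_t$ would be optimal with the same gain. That is impossible, because the best gain $\bx^\dag\by/N$ changes with this sign.

\subsection{Algorithm and Complexity}

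The detector applies Lemma~\ref{le:line} with $\bp=b\by/y_t$ and $\bq=i\by/y_t$ for each pair $(t,b)$ above, and returns the best codeword found. Every candidate is a codeword and at least one is optimal, so the output is optimal for every $\by\ne\mathbf0$.

One coordinate is constant on each line, so $J\le(N-1)(M-1)$. For $M\ge4$ there are at most $T(M/2-1)$ lines, and the number of codewords examined is at most
\begin{equation}\label{eq:count}
T\Big(\frac M2-1\Big)\big[(N-1)(M-1)+1\big]\le\frac{T(N-1)}2\big[(M-1)^2-1\big].
\end{equation}
The right side is just the first term of the worst-case count in \cite{RCC}, both for QAM ($N=2T$) and for complex PAM ($N=T$). For $M=2$ at most $N$ codewords are examined, which equals the count given there. The total cost is $O(M^2T^2\log T)$, and this implies the $O(M^2T^3)$ bound of \cite[Sec.~V]{RCC}.

\section{Conclusion}

The search bounds and the polynomial-time optimal detection results of \cite{RCC} follow from two changes of scale. Stretching the constellation bounds the optimal inverse channel estimate with the original constants, and also gives the sharp order $M+T/M$. Shrinking that estimate until it meets a decision boundary reduces complex-channel detection to $O(MT)$ line searches, with no nondegeneracy assumption.

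\begin{thebibliography}{11}

\bibitem{WM}
D.~Warrier and U.~Madhow, ``Spectrally efficient noncoherent communication,'' \emph{IEEE Trans. Inform. Theory}, vol.~48, no.~3, pp. 651--668, Mar. 2002.

\bibitem{Beam}
D.~J. Ryan, I.~V.~L. Clarkson, I.~B. Collings, D.~Guo, and M.~L. Honig, ``QAM and PSK codebooks for limited feedback MIMO beamforming,'' \emph{IEEE Trans. Commun.}, vol.~57, 2009.

\bibitem{Idel}
Y.~Idelbayev, P.~Molchanov, M.~Shen, H.~Yin, M.~\'A. Carreira-Perpi\~n\'an, and J.~M. Alvarez, ``Optimal quantization using scaled codebook,'' in \emph{Proc. IEEE/CVF Conf. on Computer Vision and Pattern Recognition (CVPR)}, 2021, pp. 12095--12104.

\bibitem{Gao}
J.~Gao, Y.~Gou, Y.~Xu, Y.~Yang, C.~Long, and R.~C.-W. Wong, ``Practical and asymptotically optimal quantization of high-dimensional vectors in Euclidean space for approximate nearest neighbor search,'' arXiv:2409.09913, 2024.

\bibitem{Mack}
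K.~M. Mackenthun Jr., ``A fast algorithm for multiple-symbol differential detection of MPSK,'' \emph{IEEE Trans. Commun.}, vol.~42, pp. 1471--1474, 1994.

\bibitem{Swel}
W.~Sweldens, ``Fast block noncoherent decoding,'' \emph{IEEE Commun. Lett.}, vol.~5, no.~4, pp. 132--134, Apr. 2001.

\bibitem{MA}
I.~Motedayen-Aval and A.~Anastasopoulos, ``Polynomial-complexity noncoherent symbol-by-symbol detection with application to adaptive iterative decoding of turbo-like codes,'' \emph{IEEE Trans. Commun.}, vol.~51, pp. 197--207, Feb. 2003.

\bibitem{RCC}
D.~J. Ryan, I.~B. Collings, and I.~V.~L. Clarkson, ``GLRT-optimal noncoherent lattice decoding,'' \emph{IEEE Trans. Signal Process.}, vol.~55, 2007; arXiv:0704.1524.

\bibitem{McK}
R.~G. McKilliam, D.~J. Ryan, I.~V.~L. Clarkson, and I.~B. Collings, ``An improved algorithm for optimal noncoherent QAM detection,'' in \emph{Proc. Australian Communications Theory Workshop}, 2008.

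\bibitem{PAK}
D.~S. Papailiopoulos, G.~Abou Elkheir, and G.~N. Karystinos, ``Maximum-likelihood noncoherent PAM detection,'' \emph{IEEE Trans. Commun.}, vol.~61, 2013.

\bibitem{GN}
R.~M. Gray and D.~L. Neuhoff, ``Quantization,'' \emph{IEEE Trans. Inform. Theory}, vol.~44, no.~6, pp. 2325--2383, Oct. 1998.

\end{thebibliography}

\end{document}
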